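\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Critical exponents for balanced random walks]
{Critical exponents for the transience of random walks in degenerate balanced environments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 60K37; Secondary 39A14, 35B33}
\keywords{Balanced random environment, non-divergence difference operator, recurrence, critical exponent}

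\begin{abstract}
We consider the random walk on $\Z^d$, $d\ge3$, in a stationary balanced environment which is elliptic but not uniformly elliptic. Guo and Zeitouni proved that the walk is transient if the geometric mean of the transition probabilities has a finite negative moment of order $q>2$. We show that the critical order is $d/(d-1)^2$. Above this value the walk is always transient. On the other hand, there is an ergodic environment with finite negative moments of all smaller orders in which the walk is recurrent. For the smallest transition probability the critical order is $1/(d-1)$.
\end{abstract}

\maketitle

\section{Introduction and the main results}

This paper deals with the recurrence and transience of the random walk $(X_n)$ on $\Z^d$, $d\ge3$, generated by the non-divergence type difference operator
\begin{equation}\label{operator}
Lu(x)=\frac12\sum_{i=1}^d a_i(x)\big(u(x+e_i)+u(x-e_i)-2u(x)\big).
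\end{equation}
Thus the walk jumps from $x$ to each of $x\pm e_i$ with probability $a_i(x)/2$. The coefficients are only required to satisfy
\begin{equation}\label{elliptic}
a_i(x)>0,\qquad a_1(x)+\dots+a_d(x)=1\qquad\text{for all }x\in\Z^d .
\end{equation}

\begin{definition}
A field $a=(a_1,\dots,a_d)$ satisfying \eqref{elliptic} is called an (elliptic, balanced) \emph{environment}. A random environment is \emph{stationary} if its law is invariant under the translations of $\Z^d$. Expectation with respect to this law is denoted by $\E$.
\end{definition}

The degeneracy of an environment is measured by
\[
\eps(x):=\big(a_1(x)\cdots a_d(x)\big)^{1/d},\qquad \kappa(x):=\min_i a_i(x).
\]
Throughout the paper $p:=d/(d-1)$. Since $\max_ia_i\ge1/d$, we have
\begin{equation}\label{compare}
\kappa\le\eps\le1,\qquad \eps^{-p}\le d\,\kappa^{-1}.
\end{equation}
Let us say that a moment condition \emph{forces transience} if the walk is almost surely transient in every stationary environment satisfying it. This leads to two critical exponents,
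\begin{equation}\label{crit}
\begin{split}
q^*&:=\inf\{q>0:\ \E\,\eps(0)^{-q}<\infty\text{ forces transience}\},\\
s^*&:=\inf\{s>0:\ \E\,\kappa(0)^{-s}<\infty\text{ forces transience}\}.
\end{split}
\end{equation}
Our purpose is to compute them.

The uniformly elliptic case $\inf\kappa>0$ is classical. For ergodic environments Lawler \cite{La82} proved the invariance principle, and by arguments of Kesten and Lawler the walk is recurrent for $d=2$ and transient for $d\ge3$ (see \cite{Z}). Guo and Zeitouni \cite{GZ} removed the uniform ellipticity. They proved transience for all i.i.d.\ environments, and for ergodic environments with $\E\,\eps(0)^{-q}<\infty$ for some $q>2$. To our knowledge the exponent $2$ has not been improved, and it has remained open whether a moment condition is needed at all. In the plane, Berger and Deuschel \cite[Section 1]{BD} gave an ergodic environment in which the walk is transient. Moment conditions for the homogenization of non-divergence equations in $\mathbb R^d$ are studied in \cite{AS,HM}.

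Without stationarity, a walk with zero drift can be recurrent in any dimension (see \cite{GMMW,PPS}). This reflects the fact that the effective dimension of a non-divergence operator, in the sense of Meyers and Serrin \cite{MS}, may be smaller than $2$. Such examples are organized around one distinguished point. In a stationary environment all points have to attract the walk at once, and they compete for space.

Let $G(x,y)$ be the expected number of visits to $y$ of the walk started at $x$. Our first result is the following.

\begin{theorem}\label{transient}
Let $d\ge3$ and $q>d/(d-1)^2$. Then every stationary environment satisfies
\[
\E\big[(\eps(0)\,G(0,0))^{p}\big]\le C(d,q)\,\E\,\eps(0)^{-q}.
\]
In particular, if $\E\,\eps(0)^{-q}<\infty$, then the walk is almost surely transient.
\end{theorem}

The next result shows that P\'olya's theorem fails for stationary balanced environments in every dimension $d\ge3$, and that the exponent above cannot be lowered.

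\begin{theorem}\label{recurrent}
Let $d\ge3$. There exists a stationary ergodic environment on $\Z^d$ such that
\[
\E\,\kappa(0)^{-s}<\infty\qquad\text{for all }0<s<\frac1{d-1}
\]
and the walk is almost surely recurrent.
\end{theorem}

By \eqref{compare}, $\E\,\kappa(0)^{-s}<\infty$ implies $\E\,\eps(0)^{-ps}<\infty$. Hence the two theorems determine both exponents in \eqref{crit}.

\begin{corollary}
For every $d\ge3$,
\[
q^*=\frac d{(d-1)^2}\qquad\text{and}\qquad s^*=\frac1{d-1}.
\]
\end{corollary}

\begin{remark}
In \cite{GZ} the walk may also stay put. Deleting the holding times does not affect transience, and it turns the hypothesis of \cite[Theorem 1(ii)]{GZ} into $\E\,\eps(0)^{-q}<\infty$. So the exponent $2$ in that theorem can be replaced by $3/4$ for $d=3$, by $4/9$ for $d=4$, and so on.
\end{remark}

The proof of Theorem \ref{transient} follows the scheme of \cite{Z,GZ}, in which a mean value inequality for the Green function is combined with stationarity. The new point is Proposition \ref{local}. It holds for arbitrarily small $q$, at the price of averaging over $R^{1+q/p}$ sites instead of $R^d$.

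Stationary counterexamples to the directional zero--one law were built in \cite{ZM,BZZ} by driving the walk along trees. A martingale cannot be driven in this way, and the proof of Theorem \ref{recurrent} uses a different mechanism. To a cube of side about $W$ we attach a private system of tracks of length about $R$, on which the effective dimension is close to one. A walk leaving the cube is then brought back about $R/W$ times. Each passage visits a given site about $W^{2-d}$ times on average, so we need $R\gg W^{d-1}$. A hierarchy of shorter tracks recovers the walk when it falls off, and this allows $\kappa\approx1/R$ on the tracks instead of $1/R^2$. The contribution to $\E\,\kappa^{-s}$ is therefore about $R^{1+s}/W^d$, which can be made small exactly when $s<1/(d-1)$. The main difficulty is to keep the tracks of different cubes disjoint.

In Section 2 we gather estimates for Green functions. Section 3 contains the construction of the tracks. The main results are proved in Section 4. An example is discussed in Section 5, and Section 6 lists two open problems.

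\section{Some auxiliary results}

We write $|x|$ for the maximum norm and $B_r(x):=\{y\in\Z^d:|y-x|<r\}$, $B_r:=B_r(0)$, with $r$ a positive integer. The cardinality of a set $D$ is $|D|$. The exit time from $D$ is $T_D$, and $G_D$ is the Green function of the walk killed at $T_D$. The symbols $P_x$, $E_x$ refer to the walk in a fixed environment.

The coordinates of $X_n$ are martingales, and so is $\sum_i(X_n-x)_i^2-n$. Hence
\begin{equation}\label{doob}
E_xT_{B_r(x)}\ge r^2,\qquad P_x(T_{B_r(x)}\le N)\le N/r^2 .
\end{equation}

We use two known results. The first is the discrete Aleksandrov--Bakelman--Pucci estimate (\cite[Theorem 2.1]{KT}, \cite[Theorem 3]{GZ}): if $D\subset B_r(z)$ and $f\ge0$, then
\[
\sum_{y}G_D(x,y)f(y)\le C(d)\,r\Big(\sum_{y\in D}\big(f(y)/\eps(y)\big)^d\Big)^{1/d}.
\]
By duality,
\begin{equation}\label{abp}
\sum_y\big(\eps(y)G_D(x,y)\big)^p\le C r^p .
\end{equation}
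The second is the Harnack inequality \cite{KT,La91}: if $\kappa\ge\delta>0$, $u\ge0$, and $Lu=0$ in $B_{2r}(z)$, then $\max_{B_r(z)}u\le C(d,\delta)\min_{B_r(z)}u$.

\begin{lemma}\label{occupation}
Let $0<q\le d$ and $\gamma:=1+q/p$. If $x\in D\subset B_r(z)$, then
\[
E_xT_D\le C(d,q)\,r\Big(\sum_{y\in D}\eps(y)^{-q}\Big)^{1/\gamma}.
\]
\end{lemma}

\begin{proof}
Put $g(y)=G_D(x,y)$. The function $\phi(w)=\sum_i|w_i-y_i|$ satisfies $L\phi\ge0$ and $L\phi(y)=1$. So $g(y)\le E_x\phi(X_{T_D})\le2dr$ for $y\in D$. The conjugate exponent $\gamma'$ of $\gamma$ satisfies $q\gamma'/\gamma=p$, and $\gamma'\ge p$ because $\gamma\le d$. By H\"older's inequality,
\[
E_xT_D=\sum_Dg\le\Big(\sum_D g^{\gamma'}\eps^p\Big)^{1/\gamma'}\Big(\sum_D\eps^{-q}\Big)^{1/\gamma}.
\]
By \eqref{abp}, the first sum on the right is at most $(2dr)^{\gamma'-p}Cr^p$.
\end{proof}

We now derive a mean value inequality by the classical growth lemma argument.

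\begin{proposition}\label{local}
Let $0<q\le d$ and $\gamma=1+q/p$. If $u\ge0$ on $\Z^d$ and $Lu\ge0$ in $B_R(z)$, then
\[
u(z)^p\le C(d,q)\,R^{-\gamma}\sum_{y\in B_R(z)}u(y)^p\,\eps(y)^{-q}.
\]
\end{proposition}

\begin{proof}
We may assume $u(z)>0$. Let $\rho(y)=R-|y-z|$ and let $x$ maximize $\rho^\gamma u^p$ in $B_R(z)$. It suffices to bound the sum from below by $c\rho(x)^\gamma u(x)^p$. This is clear if $\rho(x)=1$. Otherwise put $r=\lfloor\rho(x)/2\rfloor\ge\rho(x)/3$. Then $u(y)\le2^{\gamma/p}u(x)$ for $|y-x|\le r$. Let
\[
D=\{y\in B_r(x):u(y)>u(x)/2\}.
\]
By optional stopping,
\[
u(x)\le\tfrac12u(x)+2^{\gamma/p}u(x)\,P_x(T_D=T_{B_r(x)}).
\]
So the last probability is at least $\theta:=2^{-1-\gamma/p}$. By \eqref{doob}, $P_x(T_D>\theta r^2/2)\ge\theta/2$, whence $E_xT_D\ge\theta^2r^2/4$. Lemma \ref{occupation} gives $\sum_D\eps^{-q}\ge cr^\gamma$. Since $u>u(x)/2$ on $D$, the claim follows.
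\end{proof}

An environment is \emph{periodic} if it is invariant under $N\Z^d$ for some $N\ge1$.

\begin{lemma}\label{periodic}
Given a periodic environment and $\delta\in(0,1)$, there is $c>0$ such that the following holds for all large $r$. Let $D$ be a rectangular lattice box of diameter at most $2r$. If $x,y\in D$ are at distance at least $\delta r$ from each other and from $\Z^d\setminus D$, then $G_D(y,x)\ge cr^{2-d}$.
\end{lemma}

\begin{proof}
Let $\ell=\lfloor\delta r/16\rfloor$. Before leaving $B_{4\ell}$, the walk started at $0$ visits a point $w$ with $|w|=3\ell$. By \eqref{doob} it then stays in $B_\ell(w)$ for an average time at least $\ell^2$. Hence there is $x_0$ with $2\ell\le|x_0|<4\ell$ and $G_{B_{4\ell}}(0,x_0)\ge c\ell^{2-d}$. Choose $y_0\in N\Z^d$ with $|y_0+x_0-x|\le N$. Then $B_{4\ell}(y_0)\subset D$. Joining $y_0+x_0$ to $x$ by a path of bounded length, we get
\[
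G_D(y_0,x)\ge c\,G_D(y_0,y_0+x_0)\ge c\,\ell^{2-d}.
\]
The function $G_D(\cdot,x)$ is harmonic in $D\setminus\{x\}$, and $y_0$ is at distance at least $\ell$ from $x$ and from $\Z^d\setminus D$. A Harnack chain of bounded length from $y_0$ to $y$ completes the proof.
\end{proof}

Our environments will be extracted from walks with memory. A \emph{control} is a vector $(a_1,\dots,a_d)$ with positive entries of sum $1$. A \emph{strategy} chooses the control for each jump as a function of the past. It may also give up, in which case we say that it \emph{aborts}. The next lemma is a standard fact of dynamic programming (see \cite{Pu}).

\begin{lemma}\label{markov}
Let $S\subset\Z^d$ be finite, let $b\notin S$, and let $\mathcal A(x)$ be a finite nonempty set of controls for each $x\in S$. There is a selection $a(x)\in\mathcal A(x)$ with the following property. For every $x\in S$, the probability $V(x):=P_x(X_{T_S}=b)$ is at least the probability of reaching $b$ from $x$ under any strategy which jumps only from sites $y\in S$, using controls in $\mathcal A(y)$.
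\end{lemma}

\begin{proof}
Extend $V$ by the indicator of $b$ outside $S$, and take a selection maximizing $\sum_SV$. Suppose that some control in $\mathcal A(x_0)$ gives $LV(x_0)>0$. Using it at $x_0$ would increase $V(x_0)$ and, by the maximum principle, decrease no other value. This is impossible. So $V(X_n)$, stopped at $T_S$, is a supermartingale under every strategy of the above kind.
\end{proof}

\section{Controlled walks on a hierarchy of tracks}

Fix an integer $J\ge2$ and set
\[
m=3J,\qquad \tau=10dm^2,\qquad h=10\tau,\qquad H=dh,\qquad M=4H .
\]
Let $K$ be a large multiple of $M$. In this section the constants $c,C>0$ depend only on $d$ and $J$. For small $\mu>0$, let $a^{i,\mu}$ be the control whose $i$-th entry is $1-(d-1)\mu$ and whose other entries are $\mu$. Put
\[
\lambda=K^{-J-2},\qquad\lambda_j=K^j\lambda,
\]
so that $\lambda_j\le K^{-3}$ for $j<J$. All strategies in this section use only the controls $a^{i,\lambda}$, $1\le i\le d$.

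Directions are counted modulo $d$. Define $o_i\in\Z^d$ by
\[
(o_i)_l=h\,\langle i-l\rangle ,
\]
where $\langle\cdot\rangle\in\{0,\dots,d-1\}$ is the residue modulo $d$. For $k\in\Z$ let $\|k\|$ be the distance from $k$ to $K\Z$. The \emph{tracks} and the \emph{junctions} are the $K$-periodic sets
\[
\mathcal T_i=\big\{v:\ \big|\|v_l\|-(o_i)_l\big|\le\tau\text{ for all }l\ne i\big\},\qquad
\mathcal V=\{v:\ \|v_l\|\le H\text{ for all }l\}.
\]
We call a coordinate $v_l$ \emph{parked} if $h-\tau\le\|v_l\|\le H-h+\tau$. Let $\Sigma$ be the set of all $v\in\mathcal V\cup\mathcal T_1\cup\dots\cup\mathcal T_d$ which have at least $d-1$ parked coordinates and satisfy $|v|\le(m+2)K$. Then $|\Sigma|\le CK$, and $o_1+y\in\Sigma$ whenever $|y|\le1$. Put
\begin{equation}\label{U}
U_0=\{0\},\qquad U_j=\Sigma+K\Sigma+\dots+K^{j-1}\Sigma,\qquad\text{so that }|U_j|\le CK^j .
\end{equation}

A \emph{state of level $j$} is a pair $(y,i)$, consisting of a \emph{vertex} $y\in\Z^d$ and a \emph{mode} $i\in\{1,\dots,d\}$. The mode is kept in the memory of the strategy. In this state the walk is located at
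\[
\Phi_j(y,i):=K^jy+(1+K+\dots+K^{j-1})\,o_i ,
\]
with $\Phi_0(y,i)=y$. Since $\Phi_{j+1}(y,i)=\Phi_j(Ky+o_i,i)$, we identify the state $(y,i)$ of level $j+1$ with the state $(Ky+o_i,i)$ of level $j$.

\begin{definition}
A \emph{move of level $j$} from $(y,i)$ is an almost surely terminating strategy which starts at $\Phi_j(y,i)$ and jumps only from sites of $K^jy+U_j$. It either aborts or ends in a state $(y',i')$ of level $j$ with $|y'-y|\le m$.
\end{definition}

\begin{proposition}\label{moves}
Let $0\le j<J$. From every state $(y,i)$ of level $j$ there are the following moves, each of which aborts with probability at most $CK^{2j-m}$.

(i) A \emph{step}. It ends in mode $i$, and each of the outcomes $y'=y\pm e_i$ has probability at least $\frac12-C\lambda_j$.

(ii) For every $i'$, a \emph{turn} to $i'$. It ends in mode $i'$, and $y'=y$ with probability at least $1-C/K$.
\end{proposition}

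The error $\lambda_j$ grows only by the factor $K$ per level, although a step of level $j+1$ consists of about $K^2$ steps of level $j$. This is what produces the sharp exponent.

The proof is by induction. At level $0$, a step is one jump with the control $a^{i,\lambda}$, and a turn merely changes the mode. In the next two lemmas we assume that the moves of some level $j<J$ have been constructed. All states and moves are of that level.

A step is \emph{faulty} if it aborts or if $y'\ne y\pm e_i$. A \emph{run of the coordinate $l$ to a set $\mathcal B\subset\Z$} is the following strategy. Turn to $l$, unless the mode is already $l$. Then make steps until the $l$-th coordinate of the vertex equals a point of $\mathcal B$ or has jumped over one. Abort if a move aborts, or at the $m$-th faulty step. We use runs only when the coordinate, before and after the turn, lies between two points of $\mathcal B$ at distance at most $2K$.

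\begin{lemma}\label{run}
(i) Until a run aborts, the other coordinates change by at most $m^2$. If it does not abort, the coordinate $l$ ends within distance $m$ of $\mathcal B$.

(ii) The expected number of steps is at most $CK^2$. A faulty step occurs with probability at most $CK^2\lambda_j$. The run aborts with probability at most $CK^{2j+2-m}$.

(iii) The run can be coupled with a simple random walk in the direction $l$, stopped on $\mathcal B$, so that the two sequences of vertices agree with probability at least $1-C/K$. We then call the run \emph{perfect}.
\end{lemma}

\begin{proof}
Part (i) is immediate. Let $\Delta$ be the increment of the coordinate $l$ in one step, with $\Delta=0$ if the step aborts. Conditionally on the past,
\begin{equation}\label{increment}
|E\Delta|\le C\lambda_j,\qquad E\Delta^2\ge1-C\lambda_j .
\end{equation}
Since $\lambda_j\le K^{-3}$, the squared displacement of this coordinate increases on average by at least $1/2$ per step. It never exceeds $CK^2$, so the expected number of steps is at most $CK^2$. Therefore, from any position, a further faulty step occurs with probability at most $CK^2\lambda_j\le C/K$. Thus $m$ faulty steps occur with probability at most $CK^{-m}$. Some move aborts with probability at most $CK^2K^{2j-m}$. This proves (ii).

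For (iii), the turn changes the vertex or aborts with probability at most $C/K$. Each step can be coupled with a fair step up to an event of probability $C\lambda_j$, and the simple random walk needs at most $K^2$ steps on average.
\end{proof}

We say that a state $(v,i)$ is \emph{ready at $y$} if $\big||v_l-Ky_l|-(o_i)_l\big|\le m^2$ for all $l$.

\begin{lemma}\label{dock}
Let a state ready at $y$ and a mode $i'$ be given. There is a strategy, called \emph{docking}, composed of moves started at vertices $v\in Ky+\Sigma$ with $|v-Ky|\le(m+1)K$. It aborts with probability at most $CK^{2j+2-m}$, and otherwise it ends in a state $(Ky'+o_{i'},i')$ with $|y'-y|<m$. Moreover, $y'=y$ with probability at least $1-C/K$.
\end{lemma}

\begin{proof}
Starting with the current mode $i$, perform the phases $i,i+1,i+2,\dots$ cyclically. Phase $i$ has two parts.

(a) Run the coordinate $i$ to $K\Z$. Let $Ky'$ be the point of $K\Z^d$ which is now nearest to the vertex. We speak of a \emph{slip} if this nearest point differs from the one before the run. Abort at the $m$-th slip. Stop if the state is $(Ky'+o_{i'},i')$.

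(b) First for $l=i$, and then for each $l\notin\{i,i+1\}$, run the coordinate $l$ to the two-point set $\{Ky'_l\pm(o_{i+1})_l\}$.

We check that this is well defined. A phase consists of $d$ runs, and every coordinate is run again after at most $2d$ other runs. By Lemma \ref{run}(i), a coordinate which is not being run stays within $(2d+1)m^2\le\tau$ of the value it was last aimed at. Initially this value is $Ky_l\pm(o_i)_l$. Next,
\[
(o_{i+1})_l=(o_i)_l+h\qquad\text{for }l\ne i+1 .
\]
So each run in (b) starts between its two targets, at distance at least $h-\tau>m$ from both. It also follows that the moves of (a) start in $\mathcal T_i$ and those of (b) start in $\mathcal V$. In both parts all coordinates except the one being run are parked. A slip changes $y'$ by a unit vector. This gives the assertions about the vertices used and about $|y'-y|$.

The run in (a) starts within $H$ of $K\Z$. By Lemma \ref{run}(iii) it produces a slip with probability at most $C/K$. Each run in (b) is perfect and ends at the upper target with probability at least $c$. Now take any $d+1$ consecutive phases. With conditional probability at least $c$, all their runs are perfect and all runs in (b) end at the upper target. On this event, unless the procedure has already terminated, it terminates in part (a) of a phase $i'$. Indeed, the preceding phase sets every coordinate $l\ne i'$ to $Ky'_l+(o_{i'})_l$, and part (a) sets the coordinate $i'$ to a multiple of $K$.

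Hence, at any stage, the expected number of remaining phases is at most $C$, and a further slip occurs with probability at most $C/K$. So $m$ slips occur with probability at most $CK^{-m}$. The remaining bounds follow from Lemma \ref{run}(ii), since $2j+2-m\le-J$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{moves} completed]
We construct the moves of level $j+1$ from $(y,i)$, that is, from the state $(Ky+o_i,i)$ of level $j$. This state is ready at $y$. A turn to $i'$ is the docking of Lemma \ref{dock}.

For a step, run the coordinate $i$ to $\{Ky_i\pm K\}$. If no step was faulty, the state reached is $(K(y\pm e_i)+o_i,i)$, and we stop. Otherwise, unless the run has aborted, the state is ready at $y\pm e_i$, and we dock to mode $i$.

Both strategies consist of moves of level $j$ started in $Ky+\Sigma$. So they jump only from $K^{j+1}y+U_{j+1}$. They end at a vertex within distance $m$ of $y$, or they abort, which has probability at most $CK^{2(j+1)-m}$.

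It remains to estimate the error of the step. Note that $K^{2j+2-m}\le\lambda_{j+1}$, because $m\ge2J+2$. Let $p_\pm$ be the probability that the run ends at the target $Ky_i\pm K$ or just beyond it. Then $p_++p_-\ge1-C\lambda_{j+1}$. By \eqref{increment}, the mean displacement of the coordinate $i$ during the run is $O(K^2\lambda_j)$. This displacement is $\pm K$ if no step is faulty. It is $\pm K+O(1)$ if some step is faulty but the run does not abort, and it is $O(K)$ in any case. Hence
\[
K|p_+-p_-|\le CK^2\lambda_j+CK\lambda_{j+1},
\]
and so $p_\pm\ge\frac12-C\lambda_{j+1}$. Finally, docking is needed with probability at most $CK^2\lambda_j$. It then changes the vertex or aborts with probability at most $C/K$. The product of these bounds is $C\lambda_{j+1}$.
\end{proof}

Docking at successive levels brings the walk back to a prescribed site.

\begin{corollary}\label{homing}
Let $0\le j<j'\le J$ and $y\in\Z^d$. Define $y^{j'}=y$ and $y^k=Ky^{k+1}+o_1$ for $j\le k<j'$. Consider a state $(v,1)$ of level $j$ which is ready at $y^{j+1}$. From this state there is a strategy which jumps only from $K^{j'}y+U_{j'}$ and aborts with probability at most $CK^{-J}$. Otherwise it ends at $\Phi_{j'}(y',1)$ with $|y'-y|<m$. Moreover, $y'=y$ with probability at least $1-CK^{j-j'}$.
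\end{corollary}

\begin{proof}
Dock to mode $1$. This gives a state $(w,1)$ of level $j+1$ with $|w-y^{j+1}|<m$. If $w=y^{j+1}$, the walk is at $\Phi_{j'}(y,1)$ and we stop. We also stop if $j+1=j'$. Otherwise $(w,1)$ is ready at $y^{j+2}$, and we dock at level $j+1$, and so on. The target is missed only if some docking aborts or all $j'-j$ dockings miss their vertex. The docking at level $k-1$ jumps only from $K^ky^k+U_k$. These sets increase with $k$, since $o_1\in\Sigma$.
\end{proof}

Our last lemma shows that many translates of the tracks are disjoint. This is the purpose of the offsets $o_i$, and it is here that we need $d\ge3$. Set
\[
\Sigma'=\Sigma\cup B_{H+1},\qquad A=\{z\in M\Z^d:\ 0\le z_l\le K/20\text{ for all }l\}.
\]

\begin{lemma}\label{separation}
Let $z\ne z'$ be elements of $A$ with $\sum_lz_l=\sum_lz_l'$, and let $\sigma,\sigma'\in\Sigma'$. Then $\|z_l+\sigma_l-z_l'-\sigma_l'\|>\tau$ for some $l$.
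\end{lemma}

\begin{proof}
Suppose first that there is $i$ such that $\|\sigma_l\|,\|\sigma_l'\|\le H$ for all $l\ne i$. Since $z$ and $z'$ differ in at least two coordinates, some $l\ne i$ satisfies $\|z_l-z_l'\|\ge M$. As $M-2H>\tau$, this $l$ will do.

Otherwise $\sigma\in\mathcal T_i$ and $\sigma'\in\mathcal T_{i'}$ with $i\ne i'$. Take $l\notin\{i,i'\}$. Modulo $K$, the number $\sigma_l-\sigma_l'$ is within $2\tau$ of one of the numbers $\pm(o_i)_l\pm(o_{i'})_l$. Their absolute values lie in $[h,2H]$. Hence $\sigma_l-\sigma_l'$ is at distance at least $h-2\tau>\tau$ from $M\Z$. Since $z_l-z'_l$ and $K$ belong to $M\Z$, the claim follows.
\end{proof}

\section{Proof of the main results}

\subsection{Proof of Theorem \ref{transient}}
Since $\eps\le1$, we may assume $q\le d$. The hypothesis $q>d/(d-1)^2$ means precisely that $\gamma=1+q/p>p$. Put $g_k=G_{B_{2^k}}(0,0)$, so that $g_0=1$ and $g_k\uparrow G(0,0)$.

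Let $R=2^k$. By the strong Markov property,
\[
0\le g_{k+1}-g_k\le\max_{|z|=R}G_{B_{2R}}(z,0).
\]
For $|z|=R$ the function $G_{B_{2R}}(\cdot,0)$ is harmonic in $B_R(z)$. Also $B_{2R}\subset B_{4R}(y)$ for $y\in B_{2R}$. So Proposition \ref{local} yields
\[
(g_{k+1}-g_k)^p\le CR^{-\gamma}\sum_y G_{B_{4R}(y)}(y,0)^p\,\eps(y)^{-q}.
\]
Multiply by $\eps(0)^p$, take expectations, and translate the term with index $y$ by $-y$. Using \eqref{abp} we obtain
\[
\begin{split}
\E\big[\eps(0)^p(g_{k+1}-g_k)^p\big]
&\le CR^{-\gamma}\,\E\Big[\eps(0)^{-q}\sum_x\big(\eps(x)G_{B_{4R}}(0,x)\big)^p\Big]\\
&\le C\,2^{-k(\gamma-p)}\,\E\,\eps(0)^{-q}.
\end{split}
\]
Summing over $k$ by Minkowski's inequality gives the result.\qed

\subsection{Periodic traps}
The next proposition is the inductive step for Theorem \ref{recurrent}.

\begin{proposition}\label{trap}
For every $0<s<1/(d-1)$ there is $\theta(s)>0$ with the following property. Let $\mathcal F$ be a finite family of periodic environments which is closed under translations, and let $\eta>0$. Then there are an integer $N$, two $N$-periodic sets $S,Y\subset\Z^d$, and an $N$-periodic field of controls $a'$ on $S$, such that:

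(i) the density of $Y$ is at least $\theta(s)$;

(ii) the average of $(\min_ia_i')^{-s}\,\mathbf 1_S$ over a period is at most $\eta$;

(iii) if an environment equals $a'$ on $S$ and some $\bar a\in\mathcal F$ outside $S$, then $G_{B_N(x)}(x,x)\ge1/\eta$ for all $x\in Y$.
\end{proposition}

\begin{proof}
Choose an integer $j_0\ge3d$ with $j_0(1-(d-1)s)\ge4$. We apply Section 3 with $J=(d-1)j_0+1$ and put
\[
W=K^{j_0},\qquad R=K^J=KW^{d-1},\qquad \zeta=W/R=K^{-1}W^{2-d},\qquad N=MR .
\]
The constants $c,C$ depend only on $d$ and $s$. The integer $K$ is taken large at the end.

\smallskip
\emph{Step 1. Placing the tracks.}
By the pigeonhole principle there is $Z\subset A$ with $|Z|\ge cK^{d-1}$ on which the sum of the coordinates is constant. The \emph{signature} of a word $(z_{j_0},\dots,z_{J-1})\in A^{J-j_0}$ is the list of the coordinate sums of its letters. There are at most $(dK)^{J-j_0}$ signatures, and $J-j_0<(d-1)j_0$. So for large $K$ we can fix an injection from the set of signatures into $Z^{j_0}$. Complete each word by the image $(z_0,\dots,z_{j_0-1})$ of its signature. Let $\mathcal P$ be the set of all points
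\[
t=\sum_{j=0}^{J-1}K^jz_j+Ne,\qquad e\in\Z^d,
\]
obtained in this way. The first $j_0$ terms add up to a point of $[0,W/19]^d$. The other terms add up to a point of $MW\Z^d$, which determines the word and $e$. Thus $\mathcal P$ is $N$-periodic, its density lies between $cW^{-d}$ and $W^{-d}$, and its points are at least $(M-1)W$ apart.

Let $U'=\Sigma'+K\Sigma'+\dots+K^{J-1}\Sigma'$. We claim that
\begin{equation}\label{disjoint}
(t+U')\cap(t'+U')=\emptyset\qquad\text{for distinct }t,t'\in\mathcal P .
\end{equation}
If $e\ne e'$, this holds because $|u|\le2(m+2)R$ for $u\in U'$. Otherwise let $j$ be the first index with $z_j\ne z_j'$. These two letters have the same coordinate sum. For $j<j_0$ they both lie in $Z$, and for $j\ge j_0$ the two signatures agree. A common point of the two sets would give $\sigma_k,\sigma_k'\in\Sigma'$ with
\[
\sum_{k<j}K^k(\sigma_k-\sigma_k')+K^j(z_j+\sigma_j-z_j'-\sigma_j')\in K^{j+1}\Z^d .
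\]
The first sum has norm at most $4(m+2)K^j\le\tau K^j$. This contradicts Lemma \ref{separation}.

\smallskip
\emph{Step 2. The traps.}
For $t\in\mathcal P$ define
\[
g=t+(K+\dots+K^{J-1})\,o_1,\qquad b=g+\tfrac W2(1,\dots,1),\qquad r=\tfrac W4,\qquad Q=B_r(b).
\]
Then $g\in M\Z^d$, the point $g$ is within $W/10$ of $W\Z^d$, and $g+o_1=t+\Phi_J(0,1)$. The trap $S_t$ is the union of the following sets.
\begin{itemize}
\item The tracks $t+U_J$.
\item The boundary $\partial Q=\{x:|x-b|=r\}$.
\item The small cubes $B_{H+1}(g+Wy)$ with $|y|\le1$.
\item The \emph{frame}. It consists of the points $x\notin Q$ with $|x-g|\le W$ for which at least $d-1$ coordinates of $x-g$ belong to
\[
\{0,\ \pm H,\ \pm W,\ W/4,\ W/2,\ 3W/4\}.
\]
\item The segment $I=\{b-ke_1:0<k<r\}$.
\end{itemize}

We claim that the sets $S_t\cup Q$, $t\in\mathcal P$, are pairwise disjoint, and that $S_t\cap Q=I$. Apart from the tracks, $S_t\cup Q$ lies within distance $2W$ of $g$. So these parts are disjoint for different $t$. The small cubes lie in $t+U'$, because $o_1+y\in\Sigma$ for $|y|\le1$. By \eqref{disjoint}, the tracks and small cubes of one trap miss the tracks of all the others.

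It remains to compare a point $x=t'+\sum_jK^j\sigma_j$ of some $t'+U_J$ with $Q\cup\partial Q$ and with the frame. Since $\sigma_{j_0-1}$ has a parked coordinate, some coordinate of $x$ is within $W/19+CW/K\le W/10$ of $W\Z$. No point of $Q\cup\partial Q$ has this property. Next, $x\equiv\sigma_0$ modulo $M$. So at least $d-1$ coordinates of $x$ are not congruent to $0$ or $\pm H$ modulo $M$. At a point of the frame at least $d-1$ coordinates are congruent to one of these values. Since $2(d-1)>d$, the point $x$ is not in the frame. The claim follows.

\smallskip
\emph{Step 3. The controls and their cost.}
For $0\le k<j_0$ let $F_k$ be the set of $x\in\partial Q$ such that at least $d-1$ coordinates of $x-b$ lie in $K^k\Z$. Then $F_0=\partial Q$ and $|F_k|\le CW^{d-1}K^{-k(d-2)}$. Put
\[
\mu_k=\zeta K^{-2k-2},\qquad\mu=\zeta W^{-2}=K^{-1}W^{-d}.
\]
We allow the controls $a^{i,\lambda}$ on the tracks, $a^{i,\mu_k}$ on $F_k$, and $a^{i,\mu}$ on the frame and on the small cubes, for all $i$. On $I$ we allow only $a^{1,\mu}$. At a site lying in several of these sets, all the corresponding controls are allowed.

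The frame, the small cubes and $I$ contain at most $CW$ sites. Using \eqref{U}, $s<1/(d-1)\le1/2$, and the choice of $j_0$, we find
\[
\begin{aligned}
|U_J|\,\lambda^{-s}&\le CK^{1+3s}W^{d-(1-(d-1)s)}&&\le CW^d/K,\\
|F_k|\,\mu_k^{-s}&\le CK^2W^{d-1/(d-1)}&&\le CW^d/K,\\
W\mu^{-s}&\le KW^{2+1/(d-1)}&&\le CW^d/K .
\end{aligned}
\]
Consequently every selection $a'$ of allowed controls satisfies
\begin{equation}\label{cost}
\sum_{x\in S_t}\big(\min_ia_i'(x)\big)^{-s}\le CW^d/K .
\end{equation}

\smallskip
\emph{Step 4. Returning to the centre.}
We describe a strategy in $S_t$ which leads from any point of $\partial Q$ to $b$ with probability at least $1-C\zeta$. To \emph{slide} the coordinate $l$ to a set, with parameter $\mu'$, means to use $a^{l,\mu'}$ until this coordinate lies in the set, and to abort if any other coordinate moves. Between targets at distance $\ell$, a slide is a simple random walk which aborts with probability at most $C\mu'\ell^2$.

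(1) For $k=0,\dots,j_0-2$ in turn, slide each coordinate $l$ to $b_l+K^{k+1}\Z$ with parameter $\mu_k$. Then slide each coordinate $l$ to $\{b_l\pm r\}$ with parameter $\mu_{j_0-1}$. Since $r\in K^{j_0-1}\Z$, a coordinate equal to $b_l\pm r$ never moves. So the slides with parameter $\mu_k$ stay in $F_k$, and we end at a corner of $\partial Q$.

All further slides have parameter $\mu$.

(2) Slide each coordinate $l$ to $g_l+W\Z$. These slides stay in the frame and end at a point $g+Wy$ with $|y|\le1$.

(3) For $l=2,\dots,d$ slide the coordinate $l$ to $\{g_l+Wy_l\pm(o_1)_l\}$, inside a small cube. Now take $t$ as the origin, and put $y^*=(1+K+\dots+K^{J-j_0-1})\,o_1$. In mode $1$, the present state of level $0$ is ready at $(g-t+Wy)/K$. So Corollary \ref{homing} applies with $(j,j')=(0,j_0)$ and target vertex $y^*+y$. It uses only sites of $W(y^*+y)+U_{j_0}\subset U_J$. It yields a state $(y',1)$ of level $j_0$ with $|y'-y^*|\le m$, which is ready at $(y^*-o_1)/K$. Apply Corollary \ref{homing} again, with $(j,j')=(j_0,J)$ and target vertex $0$, and abort if the target is missed. With probability at least $1-CK^{j_0-J}=1-C\zeta$ we arrive at $t+\Phi_J(0,1)=g+o_1$.

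(4) Slide each coordinate $l$ to $\{g_l\pm H\}$, inside the small cube around $g$. Then, for $l=d,d-1,\dots,1$, slide the coordinate $l$ to $\{g_l-W,\,b_l\}$. As soon as one of these slides ends at $g_l-W$, go back to (2). If none does, we have reached $b$. For $l\ge2$ these slides stay in the frame, since the first coordinate equals $g_1\pm H$. The last one stays in the union of the frame and $I$.

Part (1) aborts with probability at most $C\zeta$, and so does each cycle (2)--(4). Each cycle ends at $b$ with probability at least $2^{-d}-C\zeta$. Hence the strategy reaches $b$ with probability at least $1-C\zeta$. By Lemma \ref{markov} there is a selection $a'$ of allowed controls on $S_t$ such that
\begin{equation}\label{return}
P_x(X_{T_{S_t}}=b)\ge1-C\zeta\qquad\text{for all }x\in\partial Q .
\end{equation}
We use translates of one such selection for all $t\in\mathcal P$, and put $S=\bigcup_tS_t$. By \eqref{cost}, assertion (ii) holds for large $K$.

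\smallskip
\emph{Step 5. The Green function.}
Let $Y$ be the union over $t\in\mathcal P$ of the boxes
\[
Q^+=\{x:\ r/4\le x_1-b_1\le r/2,\ \ |x_l-b_l|\le r/2\text{ for }l\ge2\}.
\]
Its density is at least $c$, which gives (i).

Take an environment as in (iii). In $Q$ it satisfies $a_1\ge\delta$, where $\delta\in(0,1/2]$ depends only on $\mathcal F$. Let $\ell=\lfloor\sqrt\delta\,r/8\rfloor$. Start the walk at $b$ and stop it when it leaves the slab
\[
\{x:\ |x_1-b_1|<\ell,\ \ |x_l-b_l|<r/2\text{ for }l\ge2\}.
\]
The expected exit time is at most $\ell^2/\delta\le r^2/64$. So the walk exits through a lateral face with probability at most $1/16$. Since the first coordinate is a martingale, it exits at a point $y$ with $y_1=b_1+\ell$ with probability at least $7/16$.

In the half-cube $\{x\in Q:x_1>b_1\}$ the environment equals $\bar a$. Lemma \ref{periodic}, applied to this half-cube, shows that for large $K$
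\[
G_Q(b,x)\ge c_{\mathcal F}W^{2-d}\qquad\text{for all }x\in Q^+,
\]
where $c_{\mathcal F}>0$ does not depend on $K$.

Put $D=Q\cup S_t$. The walk leaves $Q$ at a point of $\partial Q$, so \eqref{return} gives
\[
G_D(b,x)\ge G_Q(b,x)+(1-C\zeta)\,G_D(b,x).
\]
Since $D\subset B_N(x)$ for $x\in Q^+$, we conclude that
\[
G_{B_N(x)}(x,x)\ge G_D(x,x)\ge G_D(b,x)\ge\frac{c_{\mathcal F}W^{2-d}}{C\zeta}=\frac{c_{\mathcal F}}{C}\,K .
\]
This proves (iii) for large $K$.
\end{proof}

\subsection{Proof of Theorem \ref{recurrent}}
Choose a nondecreasing sequence $s_n\to1/(d-1)$, with $0<s_n<1/(d-1)$, such that $\sum_n\theta(s_n)=\infty$. This is possible because each value may be repeated as often as we like.

Let $a^{(0)}$ be the environment of the simple random walk, and let $N_0=1$. Suppose that $a^{(n-1)}$ is a stationary environment taking finitely many values, all of them periodic. Apply Proposition \ref{trap} to the family of these values, with $s=s_n$ and
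\[
\eta=\eta_n:=2^{-n}\big/\max_{k<n}|B_{N_k}| .
\]
We obtain $N_n$, $S_n$, $Y_n$ and $a_n'$. Let $\xi_n$ be uniform in $\{0,\dots,N_n-1\}^d$ and independent of $\xi_1,\dots,\xi_{n-1}$. Define
\[
a^{(n)}(x)=\begin{cases}a_n'(x-\xi_n)&\text{if }x\in S_n+\xi_n,\\ a^{(n-1)}(x)&\text{otherwise.}\end{cases}
\]
This environment is again stationary and takes finitely many periodic values.

By Proposition \ref{trap}(ii), a given site lies in $S_n+\xi_n$ with probability at most $\eta_n$. So almost surely each site is modified only finitely often, and $a=\lim_n a^{(n)}$ is a stationary environment satisfying \eqref{elliptic}.

Let $0<s<1/(d-1)$. We have
\[
\kappa(0)^{-s}\le d^s+\sum_n\big(\min_i(a_n')_i(-\xi_n)\big)^{-s}\,\mathbf 1_{S_n}(-\xi_n).
\]
The terms with $s_n\ge s$ have expectation at most $\eta_n$. The other terms are bounded and finite in number. Hence $\E\,\kappa(0)^{-s}<\infty$.

The cube $B_{N_n}$ meets some $S_k+\xi_k$ with $k>n$ with probability at most $\sum_{k>n}2^{-k}=2^{-n}$. So almost surely $a=a^{(n)}$ in $B_{N_n}$ for all large $n$. The events $\{0\in Y_n+\xi_n\}$ are independent and have probabilities at least $\theta(s_n)$. By the Borel--Cantelli lemma, infinitely many of them occur. For all large such $n$, Proposition \ref{trap}(iii) gives
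\[
G(0,0)\ge G_{B_{N_n}}(0,0)\ge2^n .
\]
Thus $G(0,0)=\infty$ almost surely. The walk is irreducible, and so it is recurrent.

Finally, decompose the law of $a$ into ergodic components. Almost every component is carried by environments in which the walk is recurrent, and satisfies $\E\,\kappa(0)^{-s_n}<\infty$ for all $n$. Any such component has the required properties.\qed

\section{An example}

The following family shows how the range of Theorem \ref{transient} compares with the one known before.

\begin{example}
Let $w=(w_1,\dots,w_d)$ be a stationary field with values in $(0,1]^d$, and put $a_i=w_i/(w_1+\dots+w_d)$. Assume that $w_1(0),\dots,w_d(0)$ are independent, each with distribution function $t^\alpha$ on $(0,1]$. The dependence between different sites is arbitrary.
\end{example}

\begin{proposition}
If $\alpha>1/(d-1)^2$, then the walk is almost surely transient.
\end{proposition}

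\begin{proof}
We have $\eps\ge(w_1\cdots w_d)^{1/d}/d$. So $\E\,\eps(0)^{-q}<\infty$ for all $q<d\alpha$, and Theorem \ref{transient} applies.
\end{proof}

Here $\E\,\eps(0)^{-q}=\infty$ for $q\ge d\alpha$. Thus \cite[Theorem 1(ii)]{GZ} requires $\alpha>2/d$.

\section{Open problems}

Two questions are not settled by our method.

\smallskip
\noindent{\bf Problem 1.} {\it Does the critical moment condition $\E\,\eps(0)^{-d/(d-1)^2}<\infty$ force transience?}

At this exponent the proof of Theorem \ref{transient} bounds the contribution of each dyadic scale, but the bounds are not summable. The construction in Section 4 loses a fixed power of $K$ and does not reach this exponent either.

\smallskip
\noindent{\bf Problem 2.} {\it Which mixing conditions force transience without any moment assumption?}

Independence is sufficient by \cite[Theorem 2]{GZ}. Our environment is built from randomly shifted periodic patterns, and we do not know whether a recurrent example can be polynomially mixing.

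\begin{thebibliography}{99}

\bibitem{AS} S. N. Armstrong and C. K. Smart, Regularity and stochastic homogenization of fully nonlinear equations without uniform ellipticity, \emph{Ann. Probab.} 42 (2014), 2558--2594.

\bibitem{BD} N. Berger and J.-D. Deuschel, A quenched invariance principle for non-elliptic random walk in i.i.d. balanced random environment, \emph{Probab. Theory Related Fields} 158 (2014), 91--126.

\bibitem{BZZ} M. Bramson, O. Zeitouni and M. P. W. Zerner, Shortest spanning trees and a counterexample for random walks in random environments, \emph{Ann. Probab.} 34 (2006), 821--856.

\bibitem{GMMW} N. Georgiou, M. V. Menshikov, A. Mijatovi\'c and A. R. Wade, Anomalous recurrence properties of many-dimensional zero-drift random walks, \emph{Adv. in Appl. Probab.} 48A (2016), 99--118.

\bibitem{GZ} X. Guo and O. Zeitouni, Quenched invariance principle for random walks in balanced random environment, \emph{Probab. Theory Related Fields} 152 (2012), 207--230; arXiv:1003.3494.

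\bibitem{HM} J. Huang and Y. Ma, Quantitative homogenization and large-scale regularity for nondivergence-form equations under a critical ellipticity moment, arXiv:2609.38849.

\bibitem{KT} H.-J. Kuo and N. S. Trudinger, Linear elliptic difference inequalities with random coefficients, \emph{Math. Comp.} 55 (1990), 37--53.

\bibitem{La82} G. F. Lawler, Weak convergence of a random walk in a random environment, \emph{Comm. Math. Phys.} 87 (1982), 81--87.

\bibitem{La91} G. F. Lawler, Estimates for differences and Harnack inequality for difference operators coming from random walks with symmetric, spatially inhomogeneous, increments, \emph{Proc. London Math. Soc.} 63 (1991), 552--568.

\bibitem{MS} N. Meyers and J. Serrin, The exterior Dirichlet problem for second order elliptic partial differential equations, \emph{J. Math. Mech.} 9 (1960), 513--538.

\bibitem{PPS} Y. Peres, S. Popov and P. Sousi, On recurrence and transience of self-interacting random walks, \emph{Bull. Braz. Math. Soc.} 44 (2013), 841--867.

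\bibitem{Pu} M. L. Puterman, \emph{Markov Decision Processes}, Wiley, New York, 1994.

\bibitem{Z} O. Zeitouni, Random walks in random environment, in: \emph{Lectures on Probability Theory and Statistics}, Lecture Notes in Math. 1837, Springer, Berlin, 2004, 189--312.

\bibitem{ZM} M. P. W. Zerner and F. Merkl, A zero-one law for planar random walks in random environment, \emph{Ann. Probab.} 29 (2001), 1716--1732.

\end{thebibliography}

\end{document}
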